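\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\D}{\mathcal{D}}
\newcommand{\Ra}{\mathcal{R}}
\newcommand{\Ga}{\mathcal{G}}
\newcommand{\Qa}{\mathcal{Q}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\cone}{\operatorname{cone}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\ch}{\operatorname{ch}}

\begin{document}

\title[Covering Spaces Without Stratifications]
{L-Classes and Witt Classes of Covering Spaces Without Stratifications}
\author{Claude}
\date{Autonomous unpublished manuscript}

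\begin{abstract}
Banagl showed that the signature and the L-class of a Whitney stratified L-pseudomanifold are multiplicative under finite stratified coverings. We prove that Verdier self-duality is the only hypothesis needed. Every bounded below self-dual complex of real sheaves on a locally compact Hausdorff space has L-classes, and these obey the transfer formula for every finite covering. The complex need not be constructible or have finite-dimensional stalks, and the space need not be finite-dimensional or locally contractible. For compact spaces we also prove that the whole Witt class is multiplicative, over any field of characteristic other than two, and that the $L^2$-signature of an infinite regular covering equals the signature of the base.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A $d$-sheeted covering of a closed oriented manifold has $d$ times the signature of its base. This follows from Hirzebruch's formula in the smooth case and is due to Schafer \cite{schafer} in the topological case. Global Poincar\'e duality does not suffice, by examples of Wall \cite{wall}. In \cite{banagl}, Banagl proved multiplicativity of the signature and of the L-class for closed L-pseudomanifolds. These are Whitney stratified spaces that carry a constructible self-dual complex lying between the two middle perversity intersection chain sheaves. His theorem combines local duality with several tameness assumptions on the space, the complex and the covering map. The purpose of this paper is to remove all of them except local duality.

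Let $X$ be a locally compact Hausdorff space and $k$ a field of characteristic different from $2$. Write $\omega_X$ for the dualizing complex and $\D$ for the Verdier dual. A \emph{self-dual complex of dimension $n$} is a bounded below complex $S$ of sheaves of $k$-vector spaces, together with a symmetric pairing $S\otimes S\to\omega_X[-n]$ whose adjoint $S\to\D S[-n]$ is an isomorphism. Nothing else is assumed. The complexes of \cite{banagl} are examples after a shift by $[-n]$. So is the constant sheaf on any oriented cohomology manifold, and so is the direct image of a self-dual complex under any proper continuous map. We write $H_j(X)=\Hom(H^j_c(X;\Q),\Q)$ for rational Borel--Moore homology and $H_*(X)=\prod_j H_j(X)$.

Our main result is the following (Theorems \ref{thm.lclass} and \ref{thm.bundle}, Corollary \ref{cor.cs}).

\begin{thm}[Transfer of L-Classes]\label{thm.A}
The Cappell--Shaneson L-classes extend to classes $L_*(X;S)\in H_*(X)$, defined for all real self-dual complexes $S$ on all locally compact Hausdorff spaces $X$. If $p:X'\to X$ is any covering of finite degree $d$, with homology transfer $p_!$, then
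\[ L_*(X';p^*S)=p_!L_*(X;S),\qquad p_*L_*(X';p^*S)=d\cdot L_*(X;S). \]
\end{thm}

The formulae of \cite[Theorems 1.1 and 1.2]{banagl} are special cases. The extension is uniquely determined by Witt invariance, naturality and its values on manifolds. We obtain Theorem \ref{thm.A} from a Verdier--Riemann--Roch formula for bundles of smooth closed manifolds over an arbitrary base, and we also prove an Atiyah--Meyer formula for twisted coefficients. Banagl has proved such a bundle formula for PL block bundles over Witt spaces \cite{banagl-bundle}. Twisted formulae for stratified spaces are in \cite{bcs,banagl-twisted}.

L-classes do not see torsion. If $X$ is compact and $n=4m$, then $H^{2m}(X;S)$ is a finite-dimensional inner product space. Its class $w(X;S)$ in the Witt group $W(k)$ is the signature $\sigma(X;S)$ when $k=\R$, but is a finer invariant when, say, $k=\Q$. Let $W_n(X)$ denote the Witt group of all self-dual complexes of dimension $n$ on $X$. In Section \ref{sec.witt} we prove:

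\begin{thm}[Multiplicativity of Witt Classes]\label{thm.B}
Let $S$ be a self-dual complex of dimension $n$ over $k$ on a compact Hausdorff space $X$, and let $p:X'\to X$ be a covering of finite degree $d$.
\begin{enumerate}
\item If $X$ is a Euclidean neighborhood retract, then $[p_*p^*S]-d[S]$ has finite odd order in $W_n(X)$.
\item If $4$ divides $n$, then $w(X';p^*S)=d\cdot w(X;S)$ in $W(k)$, for arbitrary $X$.
\end{enumerate}
\end{thm}

The class in (1) can be nonzero, already for a lens space (Example \ref{ex.lens}). For the signature, the finiteness of the degree can be dropped as well (Section \ref{sec.infinite}):

\begin{thm}[Coverings of Infinite Degree]\label{thm.C}
Let $S$ be a real self-dual complex of dimension $4m$ on a compact Hausdorff space $X$, and let $p:X'\to X$ be a regular covering with countable deck group. Then the $L^2$-signature of $(X',p^*S)$ is defined and equals $\sigma(X;S)$.
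\end{thm}

For smooth manifolds this is Atiyah's theorem \cite{atiyah}, and for topological manifolds it was proved by L\"uck and Schick \cite{ls}. The corresponding higher index theory for smoothly stratified spaces is developed in \cite{almp}.

As in \cite{banagl}, we reduce to smooth manifolds by means of a homology theory. The difficulty is to show that an arbitrary self-dual complex has a class in such a theory. The idea that self-dual sheaves should define classes in L-homology goes back to Cappell, Shaneson and Weinberger \cite{csw}. Woolf \cite{woolf} proved that the Witt groups of simplicially constructible complexes form a homology theory, and left excision open for a larger category of perfect complexes. Ranicki and Weiss \cite{rw} obtained excision for a category of chain complexes generated by singular simplices. The recent proof of the Hilbert--Smith conjecture \cite{oai} uses Witt groups of the sheaves generated by continuous images of polyhedra, and compares them with the constructible ones up to $2$-primary torsion. In the last two works a generator is cut off by subdividing its polyhedral source. We follow them in deriving excision from a cut-off property, and we follow \cite{oai} in describing the quotient categories by germs.

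A general self-dual complex has no polyhedral source. Our key step, Proposition \ref{prop.cut}, cuts it off by an infinite construction indexed by the tree of dyadic cubes. A swindle in algebraic K-theory then makes excision hold without inverting $2$, which Theorem \ref{thm.B} requires.

The second theorem of \cite{banagl} is a case of the Brasselet--Sch\"urmann--Yokura conjecture. That conjecture has since been proved in \cite{fp,fps}, and for intersection complexes by Tan \cite{tan}. We do not discuss it further.

\section{Reflexive Complexes and Their Witt Groups}\label{sec.reflexive}

All spaces are locally compact Hausdorff and all functors are derived. We use the six operations on the stable $\infty$-category of sheaves with values in complexes of $k$-vector spaces \cite{volpe}. No dimension bound is needed there, and the bounded below objects form the usual category $D^+(X)$. On finite-dimensional spaces this is the formalism of \cite{ks}.

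For a locally closed set $T$, we write $F_T$ for $F|_T$ extended by zero. Supports are closed by definition. For compact sets, $C\Subset C'$ means that $C$ lies in the interior of $C'$. The linear dual is denoted by $(-)^\vee$. For $U$ open and $C$ compact, Verdier duality gives
\begin{equation}\label{eq.verdier}
H^i(U;\D F)=H^{-i}_c(U;F)^\vee,\qquad H^i_C(X;\D F)=H^{-i}(C;F)^\vee .
\end{equation}

Biduality is equivalent to a finiteness condition of the kind that Wilder introduced for generalized manifolds; compare \cite[II.17]{bredon}.

\begin{lemma}\label{lem.finite}
For a bounded below complex $F$ on $X$, the following are equivalent.
\begin{enumerate}
\item The canonical map $\eta:F\to\D\D F$ is an isomorphism.
\item For all $i$ and all $C\Subset C'$, the restriction $H^i(C';F)\to H^i(C;F)$ has finite rank.
\item For all $i$ and $x\in X$, every compact neighborhood $C'$ of $x$ contains a compact neighborhood $C$ of $x$ for which this restriction has finite rank.
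\end{enumerate}
\end{lemma}

\begin{proof}
Cohomology with compact supports in $U$ is the direct limit of cohomology with supports in the compact sets $C\subset U$. So \eqref{eq.verdier} gives
\begin{equation}\label{eq.bidual}
H^i(U;\D\D F)=\varprojlim_{C\subset U}H^i(C;F)^{\vee\vee},
\end{equation}
and $\eta$ induces the evident map from $H^i(U;F)$ to this limit.

Assume (1). Let $r$ be the restriction in (2) and $U$ the interior of $C'$. Then $r^{\vee\vee}$ factors through \eqref{eq.bidual}, which equals $H^i(U;F)$. Hence the image $(\im r)^{\vee\vee}$ of $r^{\vee\vee}$ lies in the subspace $H^i(C;F)$ of $H^i(C;F)^{\vee\vee}$. For any subspace $E$ of a vector space $H$ one has $E^{\vee\vee}\cap H=E$. Thus $\im r$ equals its bidual and is finite-dimensional. This proves (2), which clearly implies (3).

Assume (3). By \eqref{eq.bidual}, $\D\D F$ is bounded below, and on the stalks at $x$ the map $\eta$ is the direct limit of the inclusions $H^i(C;F)\to H^i(C;F)^{\vee\vee}$ over the compact neighborhoods $C$ of $x$. A restriction of finite rank induces zero on the cokernels of these inclusions. So $\eta$ is an isomorphism on stalks.
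\end{proof}

\begin{defn}
A complex $F$ is \emph{reflexive} if $F$ and $\D F$ are bounded below and $\eta$ is an isomorphism. Let $\Ra(X)$ be the category of reflexive complexes and $\Ra_c(X)$ the full subcategory of those with compact support.
\end{defn}

Every self-dual complex is reflexive, because symmetry says that the isomorphism $\phi:S\to\D S[-n]$ equals $\D\phi[-n]\circ\eta$. If $F$ is reflexive, then by \eqref{eq.verdier} the groups $H^i_c(T;F)$ vanish outside a finite range of degrees that is independent of the locally closed set $T$. In particular $F$ and all direct images $g_!F$ are bounded. On a finite-dimensional space, the two boundedness conditions just say that $F$ is bounded.

The category $\Ra(X)$ is closed under cones, direct summands and $\D$. It is essentially small, since Lemma \ref{lem.finite}(2) bounds the cardinality of the stalks. Open restrictions and proper direct images commute with $\D$, so they preserve reflexive and self-dual complexes. Hence every continuous map $g:X\to Y$ induces a duality preserving functor $g_*=g_!:\Ra_c(X)\to\Ra_c(Y)$. The category $\Ra(\mathrm{pt})$ consists of the complexes with finite-dimensional total cohomology.

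We shall use the following facts about essentially small $k$-linear stable $\infty$-categories.
\begin{description}
\item[(L)] A category $\mathcal C$ with duality has a functorial L-theory spectrum $\LL(\mathcal C)$, whose homotopy groups are Balmer's Witt groups. The functor $\LL$ preserves finite products and filtered colimits. A thick subcategory $\mathcal N$ that is stable under the duality gives a fiber sequence $\LL(\mathcal N)\to\LL(\mathcal C)\to\LL(\mathcal C/\mathcal N)$. The boundary map sends a symmetric morphism of $\mathcal C$ that is invertible modulo $\mathcal N$ to its cone, up to sign. See \cite{balmer,nine}.
\item[(K)] Nonconnective K-theory is additive on cofiber sequences of exact functors, preserves filtered colimits, is invariant under idempotent completion, and has the analogous localization sequence \cite{bgt}.
\item[(T)] A triangulated category is idempotent complete if its Grothendieck group maps onto that of its idempotent completion \cite[Theorem 2.1]{thomason}.
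\end{description}
We put $W_n(X)=\pi_n\LL(\Ra(X))$. This is the group of self-dual complexes of dimension $n$ under orthogonal sum, modulo those that have a Lagrangian. The shift $S\mapsto S[-2]$ identifies $W_n$ with $W_{n+4}$, and we make this identification throughout. For a point, $W_n$ is $W(k)$ if $4$ divides $n$ and is zero otherwise. We write $\LL(k)=\LL(\Ra(\mathrm{pt}))$.

\section{Excision for Reflexive Complexes}\label{sec.excision}

We show that the Witt groups of $\Ra_c$ form a homology theory on Euclidean neighborhood retracts (ENRs). The truncation $F_V$ of a reflexive complex to an open set is usually not reflexive. The next proposition provides a substitute.

\begin{prop}[Cutting Off]\label{prop.cut}
Let $Y$ be an ENR and $F\in\Ra(Y)$.
\begin{enumerate}
\item If $V\subset Y$ is open and relatively compact, then $F_V\to F$ factors through an object of $\Ra_c(Y)$.
\item If $C\subset Y$ is compact, then $F\to F_C$ factors through an object of $\Ra_c(Y)$.
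\end{enumerate}
\end{prop}

\begin{proof}
To deduce (2) from (1), apply (1) to $\D F$ and some $V\supset C$, and dualize. This factors $F\to j_*j^*F$, where $j$ is the inclusion of $V$, and $F\to F_C$ factors through that map.

For (1), embed $Y$ as a closed subset of an open set in $\R^N$ that retracts onto it. A factorization on the open set can be pushed forward along the retraction. So we may assume that $Y$ is open in $\R^N$. Put $K=\overline V$. The main point is the following claim.

\smallskip
\emph{For every $F\in\Ra(Y)$ there is a morphism $G\to F$ with $G\in\Ra_c(Y)$ such that $\D F\to\D G$ is injective on the cohomology stalks at all points of $K$.}
\smallskip

\emph{Construction of $G$.} Let $\Qa_m$ be the finite set of closed dyadic cubes of side $2^{-m}$ that meet $K$. Write $tQ$ for the concentric dilate of $Q$ by the factor $t$. Choose $m_0$ so that $3Q\subset Y$ for all $Q\in\Qa_{m_0}$. A cube $Q\in\Qa_m$ with $m>m_0$ lies in a unique parent $Q'\in\Qa_{m-1}$, and $3Q\subset 2Q'$. Define
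\[ E_Q=\im\big(H^*_{2Q}(Y;F)\to H^*_{3Q}(Y;F)\big). \]
Since $F=\D\D F$, we have
\begin{equation}\label{eq.pair}
H^i_C(Y;F)=H^{-i}(C;\D F)^\vee
\end{equation}
for compact $C$. By Lemma \ref{lem.finite} for $\D F$, the graded space $E_Q$ is finite-dimensional, and its degrees lie in a range independent of $Q$. Regard it as a complex with zero differential.

As $H^i_{3Q}(Y;F)=\Hom(k_{3Q},F[i])$, there is an evaluation morphism $e_Q:E_Q\otimes k_{3Q}\to F$. Enlarging supports gives a map $a_Q:E_Q\to E_{Q'}$. With $\rho_Q:k_{3Q'}\to k_{3Q}$ the restriction, we have
\[ e_Q\circ(1\otimes\rho_Q)=e_{Q'}\circ(a_Q\otimes 1) \]
in the derived category. Let $G$ be the mapping cone of the chain map
\[ \delta:\bigoplus_{m>m_0}\bigoplus_{Q\in\Qa_m}E_Q\otimes k_{3Q'}\longrightarrow
\bigoplus_{m\ge m_0}\bigoplus_{Q\in\Qa_m}E_Q\otimes k_{3Q} \]
given on the summand of $Q$ by $1\otimes\rho_Q-a_Q\otimes1$. The sum of the $e_Q$ is annihilated by composition with $\delta$, so it extends to a morphism $G\to F$. The complex $G$ is bounded, and is supported in the union of the cubes $3Q$ with $Q\in\Qa_{m_0}$.

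\emph{The complex $G$ is reflexive.} Let $G_m\subset G$ be the subcomplex formed by the summands, in the source and target of $\delta$, of the cubes $Q$ of level at most $m$. It is built from finitely many constant sheaves on cubes and is therefore reflexive. For $l>m_0$,
\[ G_l/G_{l-1}=\bigoplus_{Q\in\Qa_l}E_Q\otimes\cone(\rho_Q), \]
and each $\cone(\rho_Q)$ has vanishing global cohomology. Sorting the cubes by their ancestor of level $m$, we obtain
\[ G/G_m=\bigoplus_{P\in\Qa_m}G^P,\qquad \supp G^P\subset 3P,\qquad H^*(3P;G^P)=0. \]
The last equation holds because cohomology of a compact set commutes with direct limits.

Now let $C\Subset C'\Subset C''$. Take $m$ so large that every $3P$ with $P\in\Qa_m$ either misses $C'$ or lies in $C''$. Then $H^*(C'';G/G_m)\to H^*(C';G/G_m)$ is zero. Hence the image of $H^*(C'';G)$ in $H^*(C';G)$ is contained in the image of $H^*(C';G_m)$. Since $H^*(C';G_m)\to H^*(C;G_m)$ has finite rank, so does $H^*(C'';G)\to H^*(C;G)$. By Lemma \ref{lem.finite}, $G\in\Ra_c(Y)$.

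\emph{Injectivity.} Let $s$ be a cohomology class of $\D F$ near $x\in K$ whose germ maps to zero in the stalk of $\D G$. For a sufficiently small dyadic cube $Q\ni x$, the class $s|_{3Q}$ is defined and maps to zero in $H^*(3Q;\D G)$. Under \eqref{eq.pair}, it then pairs trivially with the image of $H^*_{3Q}(Y;G)$ in $H^*_{3Q}(Y;F)$. This image contains $E_Q$, since $e_Q$ factors through $G$. So $s|_{2Q}$ pairs trivially with all of $H^*_{2Q}(Y;F)$ and is zero. As $2Q$ is a neighborhood of $x$, the claim follows.

\emph{Iteration.} Take the cone of $G\to F$ and repeat. We obtain morphisms $F=F_0\to F_1\to F_2\to\cdots$ in $\Ra(Y)$ with fibers in $\Ra_c(Y)$. With $T_j=\D F_j|_V$, each dual map $T_{j+1}\to T_j$ is zero on cohomology sheaves. Choose $a$ and $b$ so that $T_0$ lies in degrees $\ge a$ and $F$ in degrees $\ge b$.

We check by induction that $T_j\to T_0$ factors through $T_j\to\tau^{\ge a+j}T_j$. The composite
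\[ \tau^{\le a+j}T_{j+1}\to T_{j+1}\to T_j\to\tau^{\ge a+j}T_j \]
is determined by its effect on the cohomology sheaf of degree $a+j$, so it is zero. This gives the inductive step. If $a+j+b>0$, then
\[ \Hom(\tau^{\ge a+j}T_j,\D F|_V)=H^0_c\big(V;(\tau^{\ge a+j}T_j)\otimes F\big)^\vee=0. \]
For such $j$ the map $T_j\to T_0$ vanishes, and by reflexivity so does $F|_V\to F_j|_V$. By adjunction the composite $F_V\to F\to F_j$ is zero. Thus $F_V\to F$ factors through the fiber of $F\to F_j$, which lies in $\Ra_c(Y)$.
\end{proof}

An \emph{ENR pair} $(Y,Y')$ will mean an ENR $Y$ with an open subset $Y'$. Put $Z=Y-Y'$. Let $\Ga(Y,Y')$ be the category of germs along $Z$ of those bounded, compactly supported complexes on $Y$ that are reflexive near $Z$. It is a full subcategory of the direct limit of the categories of complexes on the open neighborhoods of $Z$, and it inherits the duality.

This category does not change when $Y$ is replaced by an open neighborhood of $Z$. Indeed, $F$ has the same germ as $F_V$ for any open $V\supset Z\cap\supp F$. A map of pairs $h:(Y,Y')\to(Y_1,Y_1')$ induces a duality preserving functor $h_*$ on germs, because $h(\supp F-V)$ is a compact subset of $Y_1'$ for every open $V\supset Z$.

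\begin{lemma}\label{lem.germ}
The functor $\Ra_c(Y)/\Ra_c(Y')\to\Ga(Y,Y')$ is fully faithful, and every object of the target is a direct summand of an object in its image.
\end{lemma}

\begin{proof}
Let $F,G\in\Ra_c(Y)$. A morphism of germs is given by a morphism $u:F_V\to G$ for some open $V\supset Z$. The set $C=\supp F-V$ is compact and lies in $Y'$. By Proposition \ref{prop.cut}(2) on $Y'$, the map $F\to F_C$ factors through some $T\in\Ra_c(Y')$. Let $F'$ be the fiber of $F\to T$. Then $F'\to F$ is invertible in the quotient and factors through $F_V$, the fiber of $F\to F_C$. The roof $F\leftarrow F'\to F_V\to G$ has germ $u$. So the functor is full.

An object of $\Ra_c(Y)$ with zero germ lies in $\Ra_c(Y')$, and a full exact functor that annihilates no nonzero object is faithful.

Finally, let $F$ be an object of $\Ga(Y,Y')$ that is reflexive on the open set $V\supset Z$. Choose an open, relatively compact neighborhood $V_0$ of $Z\cap\supp F$ in $V$. The map $F_{V_0}\to F$ is an isomorphism of germs, and it factors through an object of $\Ra_c(V)$ by Proposition \ref{prop.cut}(1).
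\end{proof}

\begin{lemma}\label{lem.negk}
For every ENR $Y$ and every $i<0$, we have $K_i(\Ra_c(Y))=0$.
\end{lemma}

\begin{proof}
We first show that $K_*(\Ra_c(-))$ is homotopy invariant. On $[0,1]$, let $\Sigma=\bigoplus_Jk_J$, where $J$ runs over all dyadic intervals $[a2^{-m},(a+1)2^{-m})\subset[0,1)$ with $m\ge0$. Let $\Sigma_l$ and $\Sigma_r$ be the corresponding sums over the left halves and the right halves of these intervals. Then
\[ \Sigma=k_{[0,1)}\oplus\Sigma_l\oplus\Sigma_r, \]
and cutting each interval in two gives an exact sequence
\[ 0\to\Sigma_l\to\Sigma\to\Sigma_r\to0. \]
For compact intervals $C\Subset C'$, all but finitely many $J$ either miss $C$ or lie in $C'$. In the second case $H^*(C';k_J)=H^*_c(J;k)=0$. So $\Sigma$ and its summands are reflexive. By the K\"unneth formula and Lemma \ref{lem.finite}(3), exterior product with any of them is a functor $\Ra_c(Y)\to\Ra_c(Y\times[0,1])$.

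Additivity now shows that $-\boxtimes k_{[0,1)}$ induces zero on K-groups, and by symmetry so does $-\boxtimes k_{(0,1]}$. Hence both end inclusions $Y\to Y\times[0,1]$ induce the same map as $-\boxtimes k_{[0,1]}$. This proves homotopy invariance. In particular, the lemma holds for convex open subsets of $\R^N$, since a field has no negative K-groups.

If $Y=Y_1\cup Y_2$ is an open cover, then $\Ga(Y_1,Y_1\cap Y_2)=\Ga(Y,Y_2)$. So Lemma \ref{lem.germ} and (K) give exact sequences
\[ K_i(\Ra_c(Y_1))\oplus K_i(\Ra_c(Y_2))\to K_i(\Ra_c(Y))\to K_{i-1}(\Ra_c(Y_1\cap Y_2)). \]
By induction on their number, the lemma holds for finite unions of convex open sets. It follows for all open subsets of $\R^N$ by taking direct limits, and for all ENRs by retraction.
\end{proof}

Put $W_n(Y,Y')=\pi_n\LL(\Ga(Y,Y'))$ and $W^c_n(Y)=W_n(Y,\varnothing)=\pi_n\LL(\Ra_c(Y))$.

\begin{thm}\label{thm.excision}
For every ENR pair, $\Ra_c(Y)/\Ra_c(Y')\to\Ga(Y,Y')$ is an equivalence. The groups $W_*(Y,Y')$ have long exact sequences of pairs and satisfy excision and homotopy invariance. If $Y=Y_1\cup Y_2$ is an open cover, then $\Ra_c(Y_1)$ and $\Ra_c(Y_2)$ generate $\Ra_c(Y)$, and $\LL(\Ra_c(-))$ takes the square of inclusions to a homotopy pushout.
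\end{thm}

\begin{proof}
Since $K_{-1}(\Ra_c(Y'))=0$, the group $K_0(\Ra_c(Y))$ maps onto $K_0$ of the idempotent completion of the quotient. By (T), the quotient is idempotent complete, so the functor of Lemma \ref{lem.germ} is an equivalence. The exact sequences now come from (L). Excision and the statements about covers follow from $\Ga(Y_1,Y_1\cap Y_2)=\Ga(Y,Y_2)$. Homotopy invariance is proved as in \cite{woolf}: for self-dual $S$, the restriction map from $S\boxtimes k_{[0,1]}$ to the two ends of $Y\times[0,1]$ is a Lagrangian for the difference of the two copies of $S$.
\end{proof}

\section{The L-Class of a Self-Dual Complex}\label{sec.lclass}

In this section and the next, $k=\R$. Homology and cohomology of spaces have rational coefficients, and $H_*(Y,Y')$ denotes singular homology of an ENR pair.

Let $(A,B)$ be a pair of compact Hausdorff spaces. A \emph{probe} of $(A,B)$ is a continuous map $g:(A,B)\to(Y,Y')$ to an ENR pair. The restriction of $g$ to $A-B$ is proper over $Y-g(B)$, which is a neighborhood of $Y-Y'$. Therefore $F\mapsto g_!F$ is a duality preserving functor $\Ra(A-B)\to\Ga(Y,Y')$. It induces
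\[ g_*:W_n(A-B)\to W_n(Y,Y'), \]
and $(hg)_*=h_*g_*$ for maps $h$ of ENR pairs. For a compact oriented smooth manifold $M$ and a probe $g$ of $(M,\partial M)$, we denote by $[M,g]$ the image of the constant sheaf on the interior of $M$.

\begin{prop}\label{prop.lambda}
The space $W_n(Y,Y')\otimes\Q$ is spanned by the classes $[M,g]$ with $M$ stably parallelizable and $\dim M\equiv n \bmod 4$. There is a unique natural homomorphism $\lambda:W_n(Y,Y')\to H_*(Y,Y')$ such that
\begin{equation}\label{eq.lambda}
\lambda[M,g]=g_*\big(L^*(TM)\cap[M,\partial M]\big)
\end{equation}
for all compact oriented smooth $M$ with $\dim M\equiv n\bmod 4$.
\end{prop}

\begin{proof}
The direct image of the constant sheaf on a bordism is a Lagrangian near $Y-Y'$. So $[M,g]$ depends only on the class of $(M,g)$ in $\Omega^{SO}_*(Y,Y')$.

Let $j=\dim M$. The class $[M,g]$ is represented by the symmetric morphism
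\[ g_!\R_{M-\partial M}\longrightarrow\D(g_!\R_{M-\partial M})[-j]=g_*\R_M \]
of $\Ra_c(Y)$. Its cone is $g_*\R_{\partial M}$ with the form given by the boundary orientation, up to a sign that is determined on a half-space and so depends only on $j$. By (L), the natural map from framed bordism
\[ \Theta:\bigoplus_{j\equiv n\ (4)}\Omega^{fr}_j(Y,Y')\otimes\Q\longrightarrow W_n(Y,Y')\otimes\Q \]
thus commutes with boundary maps up to sign.

By Serre's theorem, the fundamental class identifies $\Omega^{fr}_j(Y,Y')\otimes\Q$ with $H_j(Y,Y')$. Since $W(\R)=\Z$, the map $\Theta$ is an isomorphism for a point. By Theorem \ref{thm.excision} and the five lemma, it is an isomorphism for finite unions of convex open sets. Direct limits and retractions extend this to all ENRs, and the five lemma extends it to pairs. Define $\lambda$ by $\Theta^{-1}$.

Both sides of \eqref{eq.lambda} are homomorphisms on $\Omega^{SO}_*(Y,Y')$. This group is rationally spanned by products $M\times N$, where $M$ is framed, $N$ is closed and the map factors through a probe $g$ of $M$. The Witt class of such a product is $\sigma(N)[M,g]$, so the left side is $\sigma(N)g_*[M,\partial M]$. By Hirzebruch's signature theorem the right side is the same.
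\end{proof}

We pass to arbitrary spaces by the continuity of sheaf cohomology. Let $g:(A,B)\to(Y,Y')$ be a probe and embed $A$ in a cube $[0,1]^J$. For each finite $\alpha\subset J$, consider the pairs of open neighborhoods of the image of $(A,B)$ in $(Y,Y')\times\R^\alpha$. These form a directed system of probes through which $g$ factors, the \emph{refinements} of $g$. By continuity and tautness \cite[II.10, II.14]{bredon}, the direct limit of their cohomology groups is $H^*(A,B)=H^*_c(A-B)$.

\begin{thm}\label{thm.lclass}
There is a unique family of homomorphisms
\[ W_n(X)\to H_*(X),\qquad [S]\mapsto L_*(X;S), \]
for locally compact Hausdorff spaces $X$ and $n\in\Z/4$, such that
\begin{enumerate}
\item $L_*$ commutes with proper direct images and with restriction to open subsets, and
\item $L_*(M;\R_M)=L^*(TM)\cap[M]$ for every oriented smooth manifold $M$ without boundary.
\end{enumerate}
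If $X=A-B$ for a compact pair $(A,B)$ with probe $g$, then
\begin{equation}\label{eq.def}
\langle L_*(X;S),g^*\xi\rangle=\langle\lambda g_*[S],\xi\rangle\qquad\text{for all }\xi\in H^*(Y,Y').
\end{equation}
\end{thm}

\begin{proof}
Fix $(A,B)$ with $A-B=X$, for instance the one-point compactification. Every class in $H^j_c(X)$ has the form $g^*\xi$, and any two probes factor through their product. If $g^*\xi=0$, then $\xi$ vanishes on a refinement of $g$, so the right side of \eqref{eq.def} is zero by the naturality of $\lambda$. Hence \eqref{eq.def} defines a linear form on each $H^j_c(X)$, and this form is additive in $[S]$.

Let $h:(A,B)\to(A_1,B_1)$ be a map of compact pairs. Restrict $S$ to $h^{-1}(A_1-B_1)$ and let $S_1$ be its direct image on $A_1-B_1$. Then $g_*[S_1]=(gh)_*[S]$ for each probe $g$ of $(A_1,B_1)$, so the linear forms for $S$ and $S_1$ correspond under $h^*$. The collapse of $B$ to a point shows that the definition is independent of $(A,B)$. Proper maps and open inclusions induce pointed maps of one-point compactifications, which gives (1). For (2) it suffices, by (1), to treat the interior of a compact manifold with boundary. There it follows from \eqref{eq.lambda}.

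Let $L'_*$ be another such family. Consider a self-dual object of $\Ga(Y,Y')$, represented by a complex $F$ that is supported in a compact set $C$ and self-dual on an open set $V\supset Y-Y'$. A class $\xi\in H^*(Y,Y')$ restricts to a compactly supported class on $C\cap V$. Put
\[ \langle\lambda'F,\xi\rangle=\langle L'_*(C\cap V;F),\xi\rangle. \]
By (1), this number is unchanged if $V$ is shrunk or $C$ is enlarged. Isometries and Lagrangians of germs are defined on some neighborhood, so $\lambda'$ is a homomorphism on $W_n(Y,Y')$. Again by (1), $L'_*$ and $\lambda'$ are related by \eqref{eq.def}. By (2), $\lambda'$ agrees with $\lambda$ on the classes $[M,g]$, and hence everywhere. So $L'_*=L_*$.
\end{proof}

These classes have Thom's defining property. We set $\sigma=0$ in dimensions not divisible by $4$.

\begin{lemma}\label{lem.thom}
Suppose that $X$ contains an open set $\R^j\times N$, with $N$ compact, on which $S$ is isometric to $\R_{\R^j}\boxtimes T$ for a self-dual complex $T$ on $N$. Let $u\in H^j_c(X)$ be the image of the orientation class of $\R^j$. Then $\langle L_*(X;S),u\rangle=\sigma(N;T)$. In particular, $L_0(X;S)$ has degree $\sigma(X;S)$ if $X$ is compact.
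\end{lemma}

\begin{proof}
Restrict to $\R^j\times N$ and push forward to $\R^j$. The result is the constant complex with stalk $R\Gamma(N;T)$. Its Witt class is $\sigma(N;T)[\R_{\R^j}]$, so its L-class is $\sigma(N;T)[\R^j]$.
\end{proof}

\section{Transfer of L-Classes to Coverings and Fiber Bundles}\label{sec.transfer}

Let $N$ be a closed oriented smooth $r$-manifold, not necessarily connected. Let $p:X'\to X$ be a fiber bundle with fiber $N$ and structure group $\operatorname{Diff}^+(N)$, and let $T_p$ be its vertical tangent bundle. Finite coverings are the case $r=0$. Since $p^!\cong p^*[r]$, the functor $p^*$ takes self-dual complexes of dimension $n$ to self-dual complexes of dimension $n+r$, and induces a homomorphism of Witt groups.

The transfer $p_!:H_j(X)\to H_{j+r}(X')$ is dual to integration along the fiber. We use the same orientation convention for $p^*$ and $p_!$, so that over an oriented manifold both orient the total space in the same way. Characteristic classes act on $H^*_c$, and hence on $H_*$, through their restrictions to compact subsets.

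\begin{thm}\label{thm.bundle}
For every real self-dual complex $S$ on $X$,
\[ L_*(X';p^*S)=L^*(T_p)\cap p_!L_*(X;S). \]
\end{thm}

\begin{proof}
First let $q:(\widetilde Y,\widetilde Y')\to(Y,Y')$ be such a bundle over an ENR pair. We claim that
\begin{equation}\label{eq.enr}
\lambda(q^*x)=L^*(T_q)\cap q_!\lambda(x)\qquad\text{for }x\in W_n(Y,Y').
\end{equation}
By Proposition \ref{prop.lambda}, we may assume $x=[M,h]$ with $M$ stably parallelizable. The pullback $\widetilde M\to M$ of $q$ is isomorphic to a smooth bundle. Let $\tilde h:\widetilde M\to\widetilde Y$ cover $h$. Proper base change gives $q^*x=[\widetilde M,\tilde h]$, and $T\widetilde M$ is stably isomorphic to $\tilde h^*T_q$. By \eqref{eq.lambda},
\[ \lambda(q^*x)=L^*(T_q)\cap\tilde h_*[\widetilde M,\partial\widetilde M]=L^*(T_q)\cap q_!h_*[M,\partial M], \]
which proves \eqref{eq.enr}.

Now let $\xi'\in H^j_c(X')$. It comes from the preimage of a relatively compact open subset of $X$. Let $A$ be the closure of this subset and $B$ its frontier. By Theorem \ref{thm.lclass}(1), we may evaluate both sides of the theorem on $\xi'$ over $A-B$.

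The group $\operatorname{Diff}^+(N)$ has a classifying space of the homotopy type of a CW complex, and $A$ is compact. So the bundle over $A$ is pulled back from a finite polyhedron $P$. Regard the classifying map as a probe $(A,B)\to(P,P)$. Since the fiber is compact, continuity and tautness apply also to the total spaces of the bundles over its refinements. We obtain a probe $g:(A,B)\to(Y,Y')$, a bundle $q$ over $Y$, a bundle map $\tilde g:p^{-1}(A)\to\widetilde Y$ covering $g$, and a class $\xi\in H^j(\widetilde Y,\widetilde Y')$ with $\tilde g^*\xi=\xi'$.

By proper base change, $\tilde g_*[p^*S]=q^*g_*[S]$. Using \eqref{eq.def}, \eqref{eq.enr} and the naturality of integration along the fiber, we find
\begin{align*}
\langle L_*(X';p^*S),\xi'\rangle&=\langle\lambda q^*g_*[S],\xi\rangle
=\langle L^*(T_q)\cap q_!\lambda g_*[S],\xi\rangle\\
&=\langle L^*(T_p)\cap p_!L_*(X;S),\xi'\rangle.\qedhere
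\end{align*}
\end{proof}

\begin{cor}\label{cor.cs}
For a constructible self-dual complex $S$ on a compact Whitney stratified space $X$, the class $L_*(X;S)$ is the Cappell--Shaneson L-class of \cite{cs}.
\end{cor}

\begin{proof}
For $2j>\dim X+1$, the Cappell--Shaneson class of degree $j$ is defined by the signatures of transverse fibers of maps $X\to S^j$. By Thom's first isotopy lemma, such a fiber has a product neighborhood as in Lemma \ref{lem.thom}. So the classes agree in this range. The remaining Cappell--Shaneson classes are defined by passing to the product of $X$ with a sphere of large dimension. Theorem \ref{thm.bundle} for the trivial sphere bundle shows that $L_*(X;S)$ obeys the same rule.
\end{proof}

For a covering of degree $d$ we have $T_p=0$ and $p_*p_!=d$. This completes the proof of Theorem \ref{thm.A}. Since noncompact spaces are allowed, it also applies away from the branch locus of a branched covering.

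\begin{cor}
Let $p:X'\to X$ be a proper map that is a covering of degree $d$ over the complement of a closed set $B$. Let $S$ and $S'$ be real self-dual complexes on $X$ and $X'$ such that $S'$ is isometric to $p^*S$ over $X-B$. Then $p_*L_*(X';S')-d\cdot L_*(X;S)$ lies in the image of $H_*(B)$.
\end{cor}

\begin{proof}
The class restricts to zero on $X-B$, and $H_j(B)\to H_j(X)\to H_j(X-B)$ is exact.
\end{proof}

The same method treats twisted coefficients. Let $E$ be a local system of finite-dimensional real vector spaces on $X$ with a nondegenerate symmetric form. Over a compact set, its vector bundle splits into a positive part $E_+$ and a negative part $E_-$. Put
\[ \ch^{(2)}(E)=\sum_i2^i\ch_i\big((E_+-E_-)\otimes\mathbb C\big). \]
Meyer's formula \cite{meyer} says that $\sigma(N;E)=\langle\ch^{(2)}(E)L^*(TN),[N]\rangle$ for such a system on a closed oriented smooth manifold $N$.

\begin{thm}
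For every real self-dual complex $S$ on $X$,
\[ L_*(X;S\otimes E)=\ch^{(2)}(E)\cap L_*(X;S). \]
\end{thm}

\begin{proof}
A local system on a compact space is pulled back from the nerve of a finite cover. By the projection formula and the argument for Theorem \ref{thm.bundle}, we may therefore assume that $X$ is the interior of a compact stably parallelizable manifold and that $S=\R_X$.

By Theorem \ref{thm.bundle} for $X\times S^m$ and by restriction, we may replace $X$ by $X\times\R^m$. For large $m$, Serre's theorem and transversality show that the compactly supported cohomology of this manifold is spanned by Thom classes of closed submanifolds $N$ with trivialized normal bundle. On such a class the left side has the value $\sigma(N;E)$, by Lemma \ref{lem.thom}. The right side has the value $\langle\ch^{(2)}(E),[N]\rangle$. These agree by Meyer's formula, since $L^*(TN)=1$.
\end{proof}

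\section{Multiplicativity of Witt Classes}\label{sec.witt}

This section proves Theorem \ref{thm.B}. The field $k$ is again arbitrary, of characteristic different from $2$. Rational generation by manifolds says nothing about torsion, so we work with spectra. We need two further facts. The $2$-localization $\LL(k)_{(2)}$ is a sum of Eilenberg--Mac Lane spectra, by Taylor and Williams \cite{tw}. The group $W(k)$ has no odd torsion, by a theorem of Pfister \cite[Chapter VIII]{lam}.

\begin{proof}[Proof of Theorem \ref{thm.B}]
(1) The compact ENR $X$ is a retract of a finite union $U=V_1\cup\dots\cup V_s$ of convex open subsets of some $\R^N$. Pull $p$ back along the retraction to a covering $q:\widetilde U\to U$. The inclusion induces a split injection $W_n(X)\to W^c_n(U)$, which carries $p_*p^*$ to $q_*q^*$. It therefore suffices to show that $q_*q^*$ is multiplication by $d$ on $W^c_n(U)\otimes\Z_{(2)}$.

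Let $I$ be the set of nonempty $\alpha\subset\{1,\dots,s\}$ for which $V_\alpha=\bigcap_{i\in\alpha}V_i$ is nonempty, ordered by reverse inclusion. The full subcategories $\Ra_c(V_\alpha)\subset\Ra_c(U)$ form an $I$-diagram of categories with duality. By Theorem \ref{thm.excision} and induction on $s$,
\begin{equation}\label{eq.colim}
\operatorname*{hocolim}_{\alpha\in I}\LL(\Ra_c(V_\alpha))\simeq\LL(\Ra_c(U)).
\end{equation}
The functor $R\Gamma(U;-)$ maps the diagram on the left to the constant diagram $\LL(k)$. This map of diagrams is an equivalence, since each $V_\alpha$ is contractible.

Let $\Phi(\alpha)$ be the set of sheets of $q$ over $V_\alpha$. Then $\Phi$ is a functor from $I$ to the groupoid of sets with $d$ elements. Consider any $\infty$-category in which finite sums and products agree. Every $I$-diagram $Z$ in it has an endomorphism $t_Z$, given by the diagonal followed by the fold map:
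\[ Z(\alpha)\longrightarrow\prod_{\Phi(\alpha)}Z(\alpha)\simeq\coprod_{\Phi(\alpha)}Z(\alpha)\longrightarrow Z(\alpha). \]
It is natural in $Z$ and is preserved by every functor that preserves finite products. This applies to spectra, to stable categories with duality \cite{nine}, and to the functor $\LL$.

The canonical homeomorphisms $q^{-1}(V_\alpha)=V_\alpha\times\Phi(\alpha)$ are compatible with the inclusions. They identify $\Ra_c(q^{-1}(V_\alpha))$ with the product of copies of $\Ra_c(V_\alpha)$ indexed by $\Phi(\alpha)$. Under this identification $q^*$ is the diagonal and $q_*$ is the fold map. Hence, under \eqref{eq.colim}, the map $q_*q^*$ is the homotopy colimit of $t_Z$ for the constant diagram $Z=\LL(k)$.

Now localize at $2$ and split $\LL(k)_{(2)}$ into Eilenberg--Mac Lane spectra. By naturality, $t_Z$ respects the splitting. The space of self-maps of a spectrum with a single nonzero homotopy group is discrete. So an endomorphism of a constant diagram with such a value is determined by its effect on that group at each $\alpha$, and for $t_Z$ this effect is multiplication by $d$. Thus $t_Z$ is $d$ times the identity after localization, which proves (1).

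(2) Since $X$ is compact, $p$ is the pullback of a covering $q$ of a finite polyhedron $Y$ along a map $g:X\to Y$. Let $x=g_*[S]\in W_n(Y)$. By proper base change, the map $W_n(Y)\to W_n(\mathrm{pt})=W(k)$ sends $q_*q^*x-dx$ to $w(X';p^*S)-d\cdot w(X;S)$. This element has odd order by (1), and so it is zero.
\end{proof}

\section{Coverings of Infinite Degree}\label{sec.infinite}

Let $\pi$ be a countable group and $\Lambda=\R[\pi]$, with the involution $\gamma\mapsto\gamma^{-1}$. Write $L_n(\Lambda)$ for the Witt group of perfect complexes of $\Lambda$-modules with a nondegenerate hermitian form of dimension $n$. Extend scalars to the group von Neumann algebra and take the difference of the dimensions of the positive and negative parts. This defines a homomorphism
\[ \operatorname{sign}^{(2)}:L_{4m}(\Lambda)\cong L_0(\Lambda)\to\R. \]
On the symmetric signature of a regular $\pi$-covering of a closed oriented smooth $4m$-manifold $M$, its value is $\sigma(M)$. This is Atiyah's theorem \cite{atiyah}, in the L-theoretic form given in \cite{ls}.

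Let $p:X'\to X$ be a regular $\pi$-covering. Then $p_!\R_{X'}$ is a local system of free $\Lambda$-modules of rank one with its standard hermitian form. For $F\in\Ra_c(X)$, put
\[ C(F)=R\Gamma_c(X';p^*F)=R\Gamma_c(X;F\otimes p_!\R_{X'}). \]
The hermitian form, the evaluation $F\otimes\D F\to\omega_X$ and the trace give a $\Lambda$-valued pairing. Its adjoint is a natural map
\begin{equation}\label{eq.lambdadual}
C(\D F)\longrightarrow R\Hom_\Lambda(C(F),\Lambda).
\end{equation}

\begin{lemma}\label{lem.perfect}
If $X$ is an ENR or a compact Hausdorff space, then $C(F)$ is a perfect complex and \eqref{eq.lambdadual} is an isomorphism, for all $F\in\Ra_c(X)$.
\end{lemma}

\begin{proof}
The complexes $F$ with these two properties form a thick subcategory. If $F$ is supported in an evenly covered open set, then $C(F)=R\Gamma(X;F)\otimes\Lambda$. Here $R\Gamma(X;F)$ is finite-dimensional, so both properties hold. If $X$ is an ENR, these complexes generate $\Ra_c(X)$ by Theorem \ref{thm.excision}.

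If $X$ is compact, then $p$ is pulled back along a map $g$ to a finite polyhedron. Proper base change gives $C(F)=C(g_*F)$, compatibly with the pairings. This reduces the second case to the first.
\end{proof}

For compact $X$, the functor $C$ thus induces a homomorphism $W_n(X)\to L_n(\Lambda)$. The \emph{$L^2$-signature} of $(X',p^*S)$ is defined to be $\operatorname{sign}^{(2)}[C(S)]$. For the constant sheaf on a closed manifold, $[C(S)]$ is the symmetric signature of the covering.

\begin{proof}[Proof of Theorem \ref{thm.C}]
As in the last proof, we may replace $X$ by a finite polyhedron and $S$ by its direct image. The assignment
\[ [S]\mapsto\operatorname{sign}^{(2)}[C(S)]-\sigma(X;S) \]
is a homomorphism $W_{4m}(X)\to\R$. It vanishes on the classes $[M,g]$ of closed smooth manifolds by Atiyah's theorem. These span $W_{4m}(X)\otimes\Q$ by Proposition \ref{prop.lambda}, so the homomorphism is zero.
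\end{proof}

\section{Examples and Sharpness}

\begin{example}
Theorems \ref{thm.A}--\ref{thm.C} apply to intersection complexes on Witt spaces whose stratification is only topological, or only homotopical in the sense of \cite{friedman}. They also apply to the constant sheaf on a compact space with $\omega_X\cong\R_X[n]$. Among these oriented cohomology manifolds are the boundaries of hyperbolic Poincar\'e duality groups \cite{bm}, which need not be locally simply connected.

For such a space and $n=4m$, the signature is that of the cup product on \v Cech cohomology. Wall's complexes \cite{wall} have a fundamental group of prime order, and both they and their universal covers have signature $8$. By Theorem \ref{thm.A}, no compact oriented cohomology $4$-manifold, however wild, has a map to one of them that induces isomorphisms on the real cohomology of both the base and the covering.
\end{example}

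\begin{example}\label{ex.lens}
The odd torsion in Theorem \ref{thm.B}(1) does occur. Let $k=\R$, let $X=S^5/(\Z/3)$ be the standard lens space, and let $p:S^5\to X$ be the universal covering. Let $c:X\to B$ be its classifying map, where $B=B(\Z/3)$. Define $W_*(B)$ as the direct limit over the finite skeleta of $B$.

By Conner and Floyd \cite[\S\S34--36]{cf}, the reduced group $\widetilde\Omega^{SO}_5(B)$ is cyclic of order $9$, generated by $(X,c)$. Its subgroup of order $3$ is generated by $S^1\times\mathbb CP^2$, with $S^1$ mapping to a generator of $\pi_1(B)$. Since $\sigma(\mathbb CP^2)=1$,
\[ 3\,c_*[\R_X]=\pm[S^1]\quad\text{in }W_5(B)=W_1(B). \]
The reduced Atiyah--Hirzebruch spectral sequence for $W_*(B)$ is concentrated in odd total degrees and therefore collapses. The class $[S^1]$ represents a generator of $H_1(B;W_0(\mathrm{pt}))=\Z/3$, so it is nonzero. On the other hand, $c_*p_*[\R_{S^5}]=0$, because $cp$ extends over the disc. Hence $[p_*p^*\R_X]\neq3[\R_X]$ in $W_5(X)$.
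\end{example}

\end{document}
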